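\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{\left\|#1\right\|_{\sup}}

\begin{document}

\title[Closability for energy dominant measures]{A short proof of closability with respect to energy dominant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Hinz states that a sup-norm-closable bilinear form on which normal contractions operate is closable in the $L_2$-space of an energy dominant measure, and that the closure is a Dirichlet form with a carr\'e du champ. We give a short and self-contained proof. It needs no Beurling-Deny representation and no uniform integrability. The positivity of the Lagrangian follows by averaging the inequality $\cE(u,u^+)\geq 0$ over a family of parabolas, and closability then follows from the Leibniz identity. The proof also shows that the $C_c^1(\R^2)$-stability assumed in the original theorem can be dropped.
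\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note deals with the passage from an energy form $\cE$, given on an algebra $\cD$ of bounded functions on a set $X$, to a Dirichlet form. Neither a topology nor a measure on $X$ is prescribed. Candidates for a reference measure are suggested by the functionals
\[L_f(h)=2\cE(fh,f)-\cE(f^2,h),\qquad f,h\in\cD.\]
For instance, if $\cE(f)=\int_0^1f'^2\,dx$ on the Lipschitz functions on $[0,1]$, then $L_f(h)=2\int_0^1 hf'^2\,dx$. A measure representing $L_f$ is called an \emph{energy measure} of $f$, and $m$ is called \emph{energy dominant} if the energy measures are absolutely continuous with respect to $m$. The main theorem of Hinz, \cite[Theorem 2.2]{H}, says that for a form on which normal contractions operate, closability in the supremum norm implies closability in $L_2(X,m)$ for such $m$.

As explained in \cite{H}, the locally compact separable case goes back to statements of Mokobodzki \cite{Mo95}. Hinz and Teplyaev \cite{HT12} treated forms that are already Dirichlet forms for some other reference measure. They gave one proof by the Beurling-Deny decomposition and sketched another by capacities and quasi-supports. The only proof of the general theorem that we know is the one in \cite{H}, on which the later paper \cite{HT15} also relies. It transports $\cE$ to the plane and applies the representation theorems of Allain \cite{Allain} and Andersson \cite{And75} to see that $L_f$ is positive. For this step $\cD$ has to be stable under $C^1_c$-functions of two variables or under bounded quotients. A second Beurling-Deny representation, on the line, bounds the energy of the part of $f$ above a given level in terms of the energy measure of $f$. Both representations have to be extended, by approximation, to functions whose support contains the origin. Finally, the uniform integrability of the energy densities along a Cauchy sequence is used to select a suitable subsequence.

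We replace these steps by two computations. The first shows that $L_f(h)\geq 0$ for $h\geq 0$. We insert $u=\eps h^{2/3}-(f-t)^2$ into the inequality $\cE(u,u^+)\geq 0$, integrate over $t\in\R$ and let $\eps$ tend to zero. The second applies the Leibniz identity to the product
\[(v\wedge\eps)\,(v-\eps)^+=\eps\,(v-\eps)^+\]
and shows that $\cE$ is lower semicontinuous at $f$ under convergence in measure with respect to the energy measure of $f$ itself. Since only this one energy measure is involved, the question of uniform integrability does not arise. The only outside result used in the two computations is the Banach-Saks theorem for Hilbert spaces. The rest of the proof is textbook measure theory and functional analysis.

Several ingredients are taken from earlier work. Splitting a function at a small height, so that sup-norm-closability applies to the lower part, is the idea of \cite{HT12,H}. The Leibniz identity is combined with the Cauchy-Schwarz inequality in \cite[Section 6]{H} for the opposite purpose, namely to show that Dirichlet forms are sup-norm-closable. Adjoining a cemetery point is standard, and so is our use of the Banach-Saks theorem, cf. \cite[Lemma I.2.12]{MR92}. The parabolas are modelled on the classical argument for Feller generators, in which the positive maximum principle is applied to $-(f-f(x))^2$ at the point $x$; we have not found the averaged version for forms in the literature. For lower semicontinuity under convergence almost everywhere or in measure with respect to a given reference measure, see Schmuland \cite{Schmu99} and Schmidt \cite{Schmidt}.

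Section \ref{S:main} contains the definitions and the statements. Positivity is proved in Section \ref{S:pos}, lower semicontinuity in Section \ref{S:lsc}, and the closability theorem in Section \ref{S:clos}. No result of \cite{H} is used in the proofs.

\section{Definitions and main results}\label{S:main}

We use the terminology of \cite{H}. Let $X$ be a nonempty set, $\cD$ a vector space of bounded real functions on $X$, and $\cD^+$ the set of its nonnegative members. A \emph{bilinear form} $(\cE,\cD)$ is always symmetric and nonnegative definite, and we write $\cE(f):=\cE(f,f)$. A \emph{normal contraction} is a $1$-Lipschitz function $F:\R\to\R$ with $F(0)=0$.

\begin{definition}
\emph{Normal contractions operate} on $(\cE,\cD)$ if $F(f)\in\cD$ and $\cE(F(f))\leq\cE(f)$ for all $f\in\cD$ and all normal contractions $F$. The form is \emph{sup-norm-closable} if $\cE(f_n)\to 0$ whenever $(f_n)_n\subset\cD$ is $\cE$-Cauchy and $\sn{f_n}\to 0$.
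\end{definition}

Suppose that normal contractions operate. By scaling, $\cD$ is stable under all Lipschitz functions that vanish at zero. In particular it is a lattice, and $f^2\in\cD$ with $\cE(f^2)\leq 4\sn{f}^2\cE(f)$. Writing $4fg=(f+g)^2-(f-g)^2$ we see that $\cD$ is an algebra and
\begin{equation}\label{E:product}
\cE(fg)^{1/2}\leq \big(\sn{f}+\sn{g}\big)\big(\cE(f)^{1/2}+\cE(g)^{1/2}\big).
\end{equation}
The \emph{Lagrangian} generated by the form is given by
\[L_{f,g}(h):=\cE(fh,g)+\cE(gh,f)-\cE(fg,h),\qquad L_f:=L_{f,f}.\]
Adding two instances of this definition gives the \emph{Leibniz identity}
\begin{equation}\label{E:Leibniz}
2\cE(ab,f)=L_{a,f}(b)+L_{b,f}(a),\qquad a,b,f\in\cD.
\end{equation}

Let $\cS$ be the family of the sets $\{f>0\}$, $f\in\cD$, and let $\alpha(\cS)$ and $\sigma(\cS)$ be the algebra and the $\sigma$-algebra it generates. For $h\in\cD$ and $t\geq 0$ the sets $\{\pm h>t\}=\{(\pm h-t)^+>0\}$ belong to $\cS$. Hence $h$ is a uniform limit of $\alpha(\cS)$-simple functions, and it can be integrated against any finite, finitely additive measure on $\alpha(\cS)$.

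\begin{definition}
An \emph{energy measure} of $f\in\cD$ is a finitely additive set function $\Gamma(f):\alpha(\cS)\to[0,\infty)$ such that
\begin{equation}\label{E:Gamma}
L_f(h)=\int_Xh\,d\Gamma(f),\ \ h\in\cD,\qquad \Gamma(f)(X)=\sup\{L_f(h): h\in\cD,\ 0\leq h\leq 1\}.
\end{equation}
A countably additive measure $m$ on $\alpha(\cS)$ is \emph{energy dominant} if every $f\in\cD$ has an energy measure $\Gamma(f)$ that is absolutely continuous with respect to $m$. This means that for each $\eps>0$ there is some $\delta>0$ such that $A\in\alpha(\cS)$ and $m(A)<\delta$ imply $\Gamma(f)(A)<\eps$.
\end{definition}

In \cite[Section 7]{H} energy measures are obtained by a specific construction. We use only the properties (\ref{E:Gamma}), so the construction plays no role; for existence see Remark \ref{R:exist}. We write $m$ also for the Carath\'eodory extension of $m$ to $\sigma(\cS)$. To regard $(\cE,\cD)$ as a form on $L_2(X,m)$ one needs $\cD\subset L_2(X,m)$. This is automatic for finite $m$, the case treated in \cite{H}.

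The following is \cite[Theorem 2.2]{H} without the hypothesis that $\cD$ be $C_c^1(\R^2)$-stable.

\begin{theorem}\label{T:clos}
Suppose that $(\cE,\cD)$ is sup-norm-closable, that normal contractions operate, and that $\cD$ contains a strictly positive function $\chi$. Let $m$ be an energy dominant measure that is finite or, more generally, satisfies $\cD\subset L_2(X,m)$. Then $(\cE,\cD)$ is closable on $L_2(X,m)$ and its closure $(\cE,\cF)$ is a Dirichlet form. It admits a carr\'e du champ: each $\Gamma(f)$, $f\in\cD$, extends to a measure on $\sigma(\cS)$ with a density $\gamma(f)\in L_1(X,m)$.
\end{theorem}

We deduce it from a statement in which no measure appears.

\begin{theorem}\label{T:lsc}
Suppose that $(\cE,\cD)$ is sup-norm-closable and that normal contractions operate. If $f,f_1,f_2,\ldots\in\cD$ and $L_f(|f_n-f|\wedge 1)\to 0$, then
\[\cE(f)\leq\liminf_n\cE(f_n).\]
\end{theorem}

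From now on $(\cE,\cD)$ is assumed to be sup-norm-closable, and normal contractions are assumed to operate.

\section{Sup-norm-closability and positivity}\label{S:pos}

The aim of this section is the following estimate. Under additional hypotheses on $\cD$ it is contained in \cite[Theorems 3.1 and 3.2]{H}.

\begin{theorem}\label{T:pos}
For all $f\in\cD$ and $h\in\cD^+$ we have $0\leq L_f(h)\leq 2\sn{h}\cE(f)$.
\end{theorem}

Sup-norm-closability enters our arguments only through the next lemma.

\begin{lemma}\label{L:weak}
If $u,u_1,u_2,\ldots\in\cD$, $u_n\to u$ uniformly and $\sup_n\cE(u_n)<\infty$, then $\cE(u_n,g)\to\cE(u,g)$ for every $g\in\cD$.
\end{lemma}

\begin{proof}
We may assume $u=0$. If the claim fails, then after passing to a subsequence and multiplying $g$ by a constant we have $\cE(u_n,g)\geq 1$ for all $n$. By the Banach-Saks theorem, a bounded sequence in a Hilbert space has a subsequence whose arithmetic means converge in norm. Applied in the completion of $\cD/\{\cE=0\}$, it yields a subsequence of $(u_n)_n$ whose arithmetic means $s_k$ are $\cE$-Cauchy. They tend to zero uniformly, so $\cE(s_k)\to 0$. This contradicts $\cE(s_k,g)\geq 1$.
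\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos}]
We first adjoin the constants. Add a point $\partial$ to $X$, extend each $f\in\cD$ by $f(\partial):=0$, and put $\cE(f+c,g+d):=\cE(f,g)$ for $c,d\in\R$. Normal contractions operate on the new form, because $F(f+c)=G(f)+F(c)$ with the normal contraction $G(s)=F(s+c)-F(c)$. The new form is sup-norm-closable, because $\sn{f}\leq 2\sn{f+c}$ on $X\cup\{\partial\}$. We may therefore assume that $\one\in\cD$ and $\cE(\one,\cdot)=0$.

Then $L_f(\one)=2\cE(f)$, so the upper bound follows from the lower bound applied to $\sn{h}-h$. For the lower bound we may assume $\inf h>0$, since we can replace $h$ by $h+\delta$ and let $\delta\downarrow 0$. Then $p:=h^{2/3}$ is a Lipschitz function of $h$ and belongs to $\cD$.

For any $u\in\cD$ we have $\cE(u-u^+)=\cE(u\wedge 0)\leq\cE(u)$, and expanding the left hand side gives $\cE(u,u^+)\geq 0$. Fix $\eps>0$ and apply this to
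\[u_t:=\eps p-(f-t)^2,\qquad t\in\R.\]
As constants do not contribute to $\cE$, the result is
\begin{equation}\label{E:parabola}
0\leq \cE(\eps p-f^2,\,u_t^+)+2\,\cE(f,\,t\,u_t^+).
\end{equation}
For each $x$ the graph of $t\mapsto u_t^+(x)$ is a parabolic arch of height $\eps p(x)$, symmetric about $t=f(x)$. Since $\int_\R(r^2-s^2)^+ds=\frac43r^3$ for $r\geq 0$, we have pointwise
\begin{equation}\label{E:moments}
\int_\R u_t^+\,dt=\tfrac43\,\eps^{3/2}\,h,\qquad \int_\R t\,u_t^+\,dt=\tfrac43\,\eps^{3/2}\,fh.
\end{equation}
To integrate (\ref{E:parabola}) over $t$, consider the Riemann sums
\[a_n:=\frac1n\sum_{k\in\mathbb{Z}}u_{k/n}^+,\qquad b_n:=\frac1n\sum_{k\in\mathbb{Z}}\frac kn\,u_{k/n}^+.\]
The functions $t\mapsto u_t^+(x)$ vanish outside a common interval $[-R,R]$ and have a common Lipschitz constant. Hence $a_n$ and $b_n$ belong to $\cD$ and converge uniformly to the two functions in (\ref{E:moments}). Their energies are bounded by the triangle inequality for $\cE^{1/2}$, because each sum has at most $2Rn+1$ nonzero terms and
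\[\cE(u_t^+)^{1/2}\leq\cE(u_t)^{1/2}\leq \cE(\eps p-f^2)^{1/2}+2R\,\cE(f)^{1/2},\qquad |t|\leq R.\]
By (\ref{E:parabola}) we have $0\leq\cE(\eps p-f^2,a_n)+2\cE(f,b_n)$. We pass to the limit by Lemma \ref{L:weak} and divide by $\frac43\eps^{3/2}$ to obtain
\[0\leq\cE(\eps p-f^2,h)+2\cE(f,fh)=\eps\,\cE(p,h)+L_f(h).\]
Now let $\eps\downarrow 0$.
\end{proof}

\begin{remark}\label{R:exist}
The following two facts are not needed below. They show that the notions of \cite{H} are meaningful without any further stability assumption on $\cD$.
\begin{enumerate}
\item[(i)] Energy measures exist. By Theorem \ref{T:pos} the supremum $c$ in (\ref{E:Gamma}) is finite and $L_f(h)\leq c\sn{h^+}$ for all $h\in\cD$. The Hahn-Banach theorem extends $L_f$ to a linear functional $\Lambda$ on all bounded functions on $X$ that obeys the same bound. Then $\Lambda$ is positive, $\Lambda(\one)=c$, and $\Gamma(f)(A):=\Lambda(\one_A)$ satisfies (\ref{E:Gamma}).
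\item[(ii)] We have $L_{f^+\wedge 1}(h)\leq L_f(h)$ for $h\in\cD^+$, as \cite[Definition 2.2]{H} requires of a Lagrangian. Indeed, if $a,b\in\cD^+$ and $ab=0$, then $a+b=|a-b|$ gives $\cE(a,b)\leq 0$. Hence $L_{f^+,f^-}(h)\leq 0$, and so $L_{f^+}(h)\leq L_f(h)$. With constants adjoined as above, it remains to note that $L_{1-g}=L_g$ and $f^+\wedge 1=1-(1-f^+)^+$.
\end{enumerate}
\end{remark}

\section{The Leibniz identity and lower semicontinuity}\label{S:lsc}

We split a function $v\in\cD^+$ as $v=v\wedge\eps+(v-\eps)^+$. The first part is uniformly small, and the second is controlled by the following estimate.

\begin{lemma}\label{L:upper}
For all $f\in\cD$, $v\in\cD^+$ and $\eps>0$ we have
\[\eps^2\,\cE\big((v-\eps)^+,f\big)^2\leq 2\sn{v}\cE(v)\,L_f(v).\]
\end{lemma}

\begin{proof}
Put $a:=v\wedge\eps$ and $b:=(v-\eps)^+$. Both lie between $0$ and $v$ and have energy at most $\cE(v)$. Since $ab=\eps b$, identity (\ref{E:Leibniz}) reads
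\[2\eps\,\cE(b,f)=L_{a,f}(b)+L_{b,f}(a).\]
By Theorem \ref{T:pos} the Cauchy-Schwarz inequality applies to $L_{\cdot,\cdot}(b)$, and
\[L_{a,f}(b)^2\leq L_a(b)\,L_f(b)\leq 2\sn{v}\cE(v)\,L_f(v).\]
The same bound holds with $a$ and $b$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lsc}]
We may assume that the lower limit is finite and, after passing to a subsequence, that it is a limit. Put $M:=\sn{f}$ and $g_n:=(f_n\wedge M)\vee(-M)$, so that $\cE(g_n)\leq\cE(f_n)$. The functions $v_n:=(g_n-f)^+$ have bounded energies and satisfy
\[0\leq v_n\leq |f_n-f|\wedge 2M\leq (1+2M)\,(|f_n-f|\wedge 1).\]
Thus they are uniformly bounded and $L_f(v_n)\to 0$. Let $\eps_n:=L_f(v_n)^{1/4}+1/n$. Then $\eps_n\to 0$ and $\eps_n^{-2}L_f(v_n)\to 0$. In the decomposition
\[\cE(v_n,f)=\cE(v_n\wedge\eps_n,f)+\cE\big((v_n-\eps_n)^+,f\big)\]
the first term tends to zero by Lemma \ref{L:weak} and the second by Lemma \ref{L:upper}. The same argument applies to $(g_n-f)^-$. Therefore
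\[\cE(f)=\lim_n\cE(g_n,f)\leq\cE(f)^{1/2}\lim_n\cE(f_n)^{1/2},\]
which proves the claim.
\end{proof}

\section{Energy dominance and $L_2$-closability}\label{S:clos}

It remains to bring in the measure $m$.

\begin{proof}[Proof of Theorem \ref{T:clos}]
\emph{Closability.} Let $f,f_1,f_2,\ldots\in\cD$ and $f_n\to f$ in $L_2(X,m)$. For any $t>0$,
\[L_f(|f_n-f|\wedge 1)\leq t\,\Gamma(f)(X)+\Gamma(f)(\{|f_n-f|>t\}).\]
The last term tends to zero by Chebyshev's inequality and energy dominance. As $t$ is arbitrary, Theorem \ref{T:lsc} gives $\cE(f)\leq\liminf_n\cE(f_n)$. If now $(g_n)_n\subset\cD$ is $\cE$-Cauchy and tends to zero in $L_2(X,m)$, then $g_k-g_n\to g_k$ in $L_2(X,m)$ for each $k$, and so
\[\cE(g_k)\leq\liminf_n\cE(g_k-g_n)\longrightarrow 0\quad\text{as }k\to\infty.\]
Applied to constant sequences, this shows that $\cE(g)=0$ if $g=0$ $m$-a.e. Hence $\cE$ is well defined on $m$-classes, and it is closable.

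\emph{The closure is a Dirichlet form.} Let $g\in L_2(X,m)$ be orthogonal to $\cD$. For $f\in\cD$ the functions $\chi\cdot(nf^+\wedge 1)\in\cD$ increase to $\chi\one_{\{f>0\}}$, so the finite signed measure $g\chi\,dm$ vanishes on $\cS$. The family $\cS$ is stable under finite intersections and contains $X=\{\chi>0\}$. By Dynkin's lemma $g\chi\,dm$ vanishes on $\sigma(\cS)$, that is, $g=0$. Thus $\cD$ is dense in $L_2(X,m)$.

The domain $\cF$ of the closure is a Hilbert space under the norm $(\cE(f)+\|f\|_{L_2}^2)^{1/2}$. By weak compactness, a sequence that is bounded in $\cF$ and converges in $L_2(X,m)$ has its limit in $\cF$ and converges to it weakly in $\cF$. Given $f\in\cF$, choose $f_n\in\cD$ with $f_n\to f$ in $\cF$. For any normal contraction $F$ this observation applies to $(F(f_n))_n$. It gives $F(f)\in\cF$ and $\cE(F(f))\leq\liminf_n\cE(F(f_n))\leq\cE(f)$.

\emph{Densities.} Fix $f\in\cD$ and let $A_n\in\alpha(\cS)$ decrease to $\emptyset$. If $m$ is finite, then $m(A_n)\to 0$ and so $\Gamma(f)(A_n)\to 0$. In general take $h\in\cD$ with $0\leq h\leq 1$. The set $B:=\{h>1/2\}$ has finite $m$-measure, so $m(A_n\cap B)\to 0$ and
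\[\lim_n\Gamma(f)(A_n)\leq\Gamma(f)(X\setminus B)\leq 2\big(\Gamma(f)(X)-L_f(h)\big).\]
By (\ref{E:Gamma}) the right hand side can be made arbitrarily small. Hence $\Gamma(f)$ is countably additive and extends to a finite measure on $\sigma(\cS)$. For any $\delta>0$, an $m$-null set is covered by an increasing union of sets from $\alpha(\cS)$ of $m$-measure less than $\delta$. By energy dominance it is therefore a null set for the extension of $\Gamma(f)$. Since $\chi\in L_2(X,m)$, the measure $m$ is $\sigma$-finite, and the Radon-Nikodym theorem provides the density $\gamma(f)\in L_1(X,m)$.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] In \cite[Section I.4]{BH91} the carr\'e du champ is defined by requiring
\[2\cE(fh,f)-\cE(f^2,h)=\int_Xh\,\gamma(f)\,dm\]
for $f$ in a dense subspace of $\cF$ consisting of bounded functions, here $\cD$, and for all $h\in\cF\cap L_\infty(X,m)$. This follows from the case $h\in\cD$. Choose a sequence in $\cD$ that converges to $h$ in $\cF$ and $m$-a.e., and truncate it at $\pm\|h\|_{L_\infty}$ to obtain $(h_n)_n$. Then $h_n\to h$ and $fh_n\to fh$ in $L_2(X,m)$. The energies are bounded, see (\ref{E:product}), so both sequences converge weakly in $\cF$. On the right hand side dominated convergence applies.
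\item[(ii)] For an arbitrary energy dominant measure $m$ the first part of the proof shows that $(\cE,\cD\cap L_2(X,m))$ is closable. Some integrability is needed, however, for this form to be densely defined. In the example of the introduction the counting measure on $[0,1]$ is energy dominant, and $\cD\cap L_2(X,m)=\{0\}$.
\end{enumerate}
\end{remark}

\end{document}
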